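\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem{letterdef}[letterthm]{Definition}
\newtheorem{letterremark}[letterthm]{Remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
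\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autmp}{\operatorname{Aut}_{\mathrm{mp}}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Every closed group of diffeomorphisms is the\\[0.5ex] outer automorphism group of a II$_1$ factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that every closed subgroup of the diffeomorphism group of a smooth manifold is the outer automorphism group of a full II$_1$ factor. This family contains all locally compact second countable groups, which were realized by Vaes. We also realize the automorphism group of every von Neumann algebra with separable predual, all centralizers in such a group, and their quotients by discrete central subgroups. As a consequence, the outer automorphism group of a full II$_1$ factor can be an infinite dimensional abelian Lie group without nontrivial continuous unitary representations.
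\end{abstract}

\section{Introduction and main results}

Let $M$ be a II$_1$ factor with separable predual. When $M$ is \emph{full}, meaning that the inner automorphisms form a closed subgroup of $\Aut M$, the quotient $\Out M = \Aut M/\Inn M$ is a Polish group. We call a Polish group \emph{realizable} if it is topologically isomorphic with $\Out M$ for such a factor.

The first groups shown to be realizable were the compact abelian ones \cite{IPP05}. They were followed by the countable groups \cite{PV06,Vae07}, the compact groups \cite{FV07}, and the closed subgroups of $S_\infty$ and unitary groups of von Neumann algebras \cite{PV21}. Vaes then proved in \cite[Theorem A]{Vae24} that all locally compact second countable (lcsc) groups are realizable.

Each of these groups is a \emph{centralizer group} in the sense of \cite[Definition B]{Vae24}: it is isomorphic with the group of measure preserving transformations that commute with some ergodic, measure preserving action of a countable group on a standard probability space. Centralizer groups are realizable by \cite[Theorem E]{Dep10} and \cite[Proposition 8.5]{PV21}. More recently, Novac and Vaes \cite{NV26} considered centralizers in the trace preserving automorphism group of any tracial von Neumann algebra. They showed that those with a copy of $\R$ in their center are outer automorphism groups of full III$_1$ factors.

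We extend \cite[Theorem A]{Vae24} in two directions. By a \emph{manifold} we mean a second countable smooth manifold $V$ without boundary. It need not be compact or connected, and its components may have different dimensions. We equip $\Diff(V)$ with the Polish topology of $C^\infty$ convergence on compact sets. For a von Neumann algebra $N$, we equip $\Aut N$ with the topology of pointwise norm convergence on $N_*$, and we write $(\Aut N)^\Lambda$ for the centralizer of a subgroup $\Lambda$.

\begin{letterthm}\label{thm.main}
Each of the following Polish groups is isomorphic with $\Out M$ for a full II$_1$ factor $M$ with separable predual.
\begin{enumerate}
\item Any closed subgroup $G < \Diff(V)$, where $V$ is a manifold, and any quotient of $G$ by a closed normal subgroup.
\item The group $\Aut N$, where $N$ is any von Neumann algebra with separable predual, and more generally $(\Aut N)^\Lambda/Z$, where $\Lambda < \Aut N$ is any subgroup and $Z$ is a discrete central subgroup of $(\Aut N)^\Lambda$.
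\end{enumerate}
\end{letterthm}

Each part contains all lcsc groups $G$. For (i), the Gleason--Yamabe theorem gives compact subgroups $K_n$ shrinking to $\{e\}$ such that the $G/K_n$ are manifolds, and $G$ is closed in $\Diff(\bigsqcup_n G/K_n)$. For (ii), let $\Lambda$ be the group of right translations of $N = L^\infty(G)$.

The quotients in (ii) lead outside the class of centralizer groups, since every centralizer group has a faithful unitary representation.

\begin{lettercor}\label{cor.exotic}
For every discrete subgroup $Z$ of the real Hilbert space $\ell^2$, the group $\ell^2/Z$ is realizable. In particular, there is a full II$_1$ factor $M$ with separable predual such that $\Out M$ is nontrivial and all its continuous unitary representations are trivial.
\end{lettercor}

To prove (i), we use the following substitute for the Haar measure. The isometry group $\Iso(X)$ of a complete separable metric space carries the topology of pointwise convergence.

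\begin{letterdef}\label{def.nig}
A Polish group $G$ is a \emph{nonsingular isometry group} if it is isomorphic with a closed subgroup of $\Iso(X)$, for a complete separable metric space $X$ that admits a $G$-quasi-invariant Borel probability measure of full support.
\end{letterdef}

\begin{letterthm}\label{thm.nig}
Every nonsingular isometry group is a centralizer group. The class of nonsingular isometry groups contains all lcsc groups and all groups $\Diff(V)$. It is stable under closed subgroups, quotients by closed normal subgroups and countable products.
\end{letterthm}

The first statement is proved in Section \ref{sec.centralizer}, by adding random marks to the Poisson suspensions of \cite{Vae24}. The permanence properties are in Section \ref{sec.permanence}. Measures that are quasi-invariant under diffeomorphism groups go back to Shavgulidze \cite{Shv88}. In Section \ref{sec.diff}, we construct the ones we need by an entropy argument.

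Theorem \ref{thm.main}(ii) is proved independently in Sections \ref{sec.afp} and \ref{sec.autN}. It uses amalgamated free products in the spirit of \cite{IPP05,FV07}, the property (T) factors of Chifan, Ioana, Osin and Sun \cite{CIOS21,CIOS23}, and a free version of the Poisson suspension. We do not obtain an intrinsic description of all realizable groups.

\begin{letterremark}
Here are some concrete groups that are realizable by our results.
\begin{enumerate}
\item The groups of all volume preserving, symplectic, contact or biholomorphic diffeomorphisms of a manifold with the corresponding structure (Theorem \ref{thm.main}).
\item The groups $C^\infty(V,K)$ with $K$ a Lie group, such as loop groups, and all nuclear Fr\'echet spaces (Remark \ref{rem.examples}).
\item Isometry groups of locally compact Polish metric spaces (Remark \ref{rem.examples}).
\item All closed subgroups of the groups above, and their Hausdorff quotients (Theorem \ref{thm.nig}).
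\item The automorphism groups of the free group factors and of all type III factors with separable predual (Theorem \ref{thm.main}).
\item The group $H^1(\mathcal R,\T)$ of any strongly ergodic II$_1$ equivalence relation $\mathcal R$ (Remark \ref{rem.H1}).
\end{enumerate}
\end{letterremark}

\section{Preliminaries}

All von Neumann algebras have separable predual, and we write $M^n = M_n(\C) \ot M$. We often use that a continuous surjective homomorphism between Polish groups is open. A group of automorphisms has the same centralizer and the same fixed points as a countable dense subgroup, so we need not keep track of countability when constructing centralizers. For probability measures, we write $\TV(\mu,\nu) = \sup_E |\mu(E)-\nu(E)|$.

\subsection*{Poisson suspensions}

We denote by $\Aut(X,\mu)$ and $\Autmp(X,\mu)$ the groups of nonsingular and of measure preserving automorphisms. If $\be$ preserves a measure or a trace, $U_\be$ is the associated unitary on $L^2$.

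Let $(Y,\eta)$ be a standard, infinite, $\sigma$-finite, nonatomic measure space. Its Poisson suspension is the probability space $\Omega_0$ of countable subsets $\omega \subset Y$ given by the Poisson point process of intensity $\eta$. The group $\Autmp(Y,\eta)$ acts on $\Omega_0$, and the points of $\omega$ can be enumerated in a Borel way. For a Borel set $E \subset Y^n$, the expected number of $n$-tuples of distinct points of $\omega$ that belong to $E$ is $\eta^n(E)$. In particular,
\begin{equation}\label{eq.moment}
\eta^n(E) = 0 \quad\Longleftrightarrow\quad \text{for a.e.\ $\omega$, no $n$-tuple of distinct points of $\omega$ lies in $E$.}
\end{equation}

The following is contained in \cite[Lemmas 3.1 and 3.2, and the proof of Theorem C]{Vae24}. Throughout, $\gamma$ is the measure $e^{-t}\,dt$ on $\R$.

\begin{lemma}\label{lem.vaes}
\begin{enumerate}
\item There are $\be_n \in \Autmp(\R,\gamma)$ such that $U_{\be_n} \to \frac12 \, \id$ weakly.
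\item Let $(X,\mu)$ be a standard probability space and $(Y,\eta) = (X \times \R \times \R,\mu \times \gamma \times \gamma)$. For $T \in \Aut(X,\mu)$, let $\widetilde T \in \Autmp(Y,\eta)$ act as the Maharam extension of $T$ on the first two coordinates and trivially on the third. There is a subgroup $\Lambda_0 < \Autmp(Y,\eta)$ that commutes with all $\widetilde T$ and acts ergodically on $\Omega_0$, such that sending $T$ to the suspension of $\widetilde T$ is an isomorphism of $\Aut(X,\mu)$ onto the centralizer of $\Lambda_0$ in $\Autmp(\Omega_0)$.
\end{enumerate}
\end{lemma}

\subsection*{Rigid factors}

We need two results of Ioana, Peterson and Popa. The first is \cite[Theorem 4.3]{IPP05} (see also \cite[Theorem 5.4]{PV09}), written out using Popa's intertwining theorem \cite[Theorem 2.1]{Pop03}. The second is \cite[Theorem 1.1]{IPP05}, applied to the relative commutant of $(\psi_1 \oplus \psi_2)(Q)$ in $M^{n+k}$. Homomorphisms are normal, but not necessarily unital.

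\begin{theorem}\label{thm.ipp}
Let $M = M_1 *_{M_0} M_2$ be a tracial amalgamated free product. Let $Q$ be a II$_1$ factor with property (T) that has no nonzero $*$-homomorphism to any $M_2^n$.
\begin{enumerate}
\item For every nonzero $*$-homomorphism $\theta : Q \to M$, there are a $*$-homomorphism $\psi : Q \to M_1^n$ and a nonzero partial isometry $v \in \theta(1) M_{1,n}(M) \psi(1)$ with $\theta(x) v = v \psi(x)$ for all $x \in Q$.
\item Let $\psi_1 : Q \to M_1^n$ and $\psi_2 : Q \to M_1^k$ be $*$-homomorphisms. If $y \in \psi_1(1) M_{n,k}(M)$ satisfies $\psi_1(x) y = y \psi_2(x)$ for all $x \in Q$, then $y \in M_{n,k}(M_1)$.
\end{enumerate}
\end{theorem}

The factor $Q$ will be provided by the wreath-like products introduced in \cite{CIOS21}.

\begin{theorem}[Chifan, Ioana, Osin and Sun]\label{thm.cios}
Let $\Delta$ be an infinite, finitely generated ICC group. There are an ICC group $\Gamma$ with property (T), a nonelementary ICC hyperbolic group $B$ and an exact sequence
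$$1 \to \bigoplus_{b \in B} \Delta_b \to \Gamma \overset{q}{\to} B \to 1 \quad\text{with}\quad \Delta_b \cong \Delta \quad\text{and}\quad g \Delta_b g^{-1} = \Delta_{q(g) b} \; ,$$
such that $L(\Gamma)$ has trivial outer automorphism group and trivial fundamental group.
\end{theorem}

Their construction of such an extension with property (T), no nontrivial characters and $\Out \Gamma = \{e\}$ is stated in \cite[Theorem 3.3]{CDD22}, where one takes the prescribed outer automorphism group to be trivial. The conclusion about $L(\Gamma)$ is then \cite[Corollary 2.10]{CIOS23}.

\section{Nonsingular isometry groups are centralizer groups}\label{sec.centralizer}

The key lemma says that the automorphism group of any measurable relational structure is a centralizer group. When $X$ is countable, these groups are the closed subgroups of $S_\infty$. The idea of attaching a random group element to every tuple comes from the treatment of that case in \cite{PV21} and \cite[Theorem 5.1]{Vae24}.

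\begin{lemma}\label{lem.relations}
Let $(X,\mu)$ be a standard probability space and let $R_i \subset X^{n_i}$ be countably many Borel sets. Then
$$\cG = \{T \in \Aut(X,\mu) \mid (T \times \cdots \times T)(R_i) = R_i \text{ up to a $\mu^{n_i}$-null set, for all $i$}\}$$
is a closed subgroup of $\Aut(X,\mu)$ and a centralizer group.
\end{lemma}

\begin{proof}
The $i$-th condition says that the $n_i$-th tensor power of the Koopman unitary of $T$ commutes with $1_{R_i}$. So $\cG$ is closed.

We use the notation of Lemma \ref{lem.vaes}(ii), and call the third coordinate of $y \in Y$ its \emph{label}. By \eqref{eq.moment}, the points of a.e.\ $\omega \in \Omega_0$ have distinct labels. Let $I_\omega$ be the set of nonempty finite tuples of distinct points of $\omega$, and equip $K_\omega = (\Z/3\Z)^{I_\omega}$ with its Haar measure. Using a Borel enumeration of $\omega$, we get the standard probability space
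$$\Omega = \{(\omega,k) \mid \omega \in \Omega_0, \; k \in K_\omega\} \cong \Omega_0 \times (\Z/3\Z)^\N \; .$$
For $\be \in \Autmp(Y,\eta)$ and a Borel set $E \subset Y^n$, define elements of $\Autmp(\Omega)$ by
$$\be_\Omega(\omega,k) = (\be(\omega),k \circ \be^{-1}) \; , \quad s_E(\omega,k) = (\omega,k + 1_E|_{I_\omega}) \; , \quad \iota(\omega,k) = (\omega,-k) \; ,$$
where $\be$ acts diagonally on tuples. Then $\be_\Omega$ commutes with $\iota$ and $\be_\Omega s_E \be_\Omega^{-1} = s_{\be(E)}$. By \eqref{eq.moment}, $\be_\Omega$ commutes with $s_E$ if and only if $\be(E) = E$ up to a null set.

Call $E \subset Y^n$ a \emph{box} if it consists of the tuples whose labels belong to a given product of rational intervals. Let $E_i \subset Y^{n_i}$ be the preimage of $R_i$. Define $\Lambda < \Autmp(\Omega)$ as the group generated by $\iota$, the $\be_\Omega$ with $\be \in \Lambda_0$, the $s_E$ with $E$ a box, and the $s_{E_i}$. For every $T \in \cG$, the transformation $\widetilde T_\Omega$ commutes with $\Lambda$.

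When the labels of $\omega$ are distinct, any element of $I_\omega$ is separated from any finitely many others by a box. The elements $1_E|_{I_\omega}$, with $E$ a box, thus generate a dense subgroup of $K_\omega$. So the functions invariant under these $s_E$ are exactly the functions of $\omega$. Since $\Lambda_0$ is ergodic on $\Omega_0$, it follows that $\Lambda$ is ergodic on $\Omega$.

Let $\psi \in \Autmp(\Omega)$ commute with $\Lambda$. By the previous paragraph, $\psi$ induces an automorphism of $\Omega_0$. This automorphism commutes with $\Lambda_0$, so it is the suspension of $\widetilde T$ for a unique $T \in \Aut(X,\mu)$. We can then write
$$(\widetilde T_\Omega^{-1} \circ \psi)(\omega,k) = (\omega,k + c(\omega,k)) \; .$$
Since $\widetilde T$ preserves labels, this transformation commutes with $s_E$ for every box $E$. Hence $c$ only depends on $\omega$. It also commutes with $\iota$, so that $c = -c$ and thus $c = 0$. We conclude that $\psi = \widetilde T_\Omega$. Because $\psi$ commutes with every $s_{E_i}$, we get $T \in \cG$.

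So $\psi \mapsto T$ is a continuous bijective homomorphism from the centralizer of $\Lambda$ onto $\cG$.
\end{proof}

In the next proof we recover an isometry from a random sample of points, as in Vershik's proof of Gromov's reconstruction theorem \cite[Chapter $3\frac12$]{Gro99}.

\begin{proposition}\label{prop.isometries}
Let $(X,d)$ be a complete separable metric space, $\mu$ a Borel probability measure of full support and $G < \Iso(X)$ a closed subgroup. Then $G_\mu = \{g \in G \mid g\mu \sim \mu\}$ is a closed subgroup of $\Aut(X,\mu)$. With this topology, $G_\mu$ is a centralizer group and the inclusion $G_\mu \to G$ is continuous.

In particular, every nonsingular isometry group is a centralizer group.
\end{proposition}

\begin{proof}
Since $\mu$ has full support, $G_\mu \to \Aut(X,\mu)$ is injective. Give $X^n$ the maximum metric. Consider the countably many open sets $G \cdot O \subset X^n$, where $n \geq 1$ and $O$ is an open ball with rational radius and with center in a fixed countable dense set. If $x,x' \in X^n$ belong to the same sets of this family, then $x' \in \overline{G \cdot x}$. Let $\cG$ be the group associated with this family by Lemma \ref{lem.relations}. Clearly, $G_\mu \subset \cG$.

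Take $T \in \cG$. By Fubini's theorem, $\mu^\N$-a.e.\ sequence $(x_i)$ has the following properties.
\begin{itemize}
\item Both $(x_i)$ and $(Tx_i)$ are dense in $X$.
\item For all $n$, we have $(Tx_1,\ldots,Tx_n) \in \overline{G \cdot (x_1,\ldots,x_n)}$.
\item For a.e.\ $x$ and all $i$, we have $d(Tx,Tx_i) = d(x,x_i)$.
\end{itemize}
Fix such a sequence. By the first two properties, $x_i \mapsto Tx_i$ extends to an element $g \in \Iso(X)$ that is a pointwise limit of elements of $G$. So $g \in G$. By the third, $d(Tx,gx_i) = d(gx,gx_i)$ for a.e.\ $x$ and all $i$, whence $T = g$ a.e. This proves that $\cG = G_\mu$.

If $g_n \to \id$ in $\cG$, then $g_n x \to x$ in measure. Every subsequence has a further subsequence converging to the identity a.e., hence on a dense set, hence everywhere. So $G_\mu \to G$ is continuous. If $G_\mu = G$, it is therefore a homeomorphism.
\end{proof}

\section{Permanence properties}\label{sec.permanence}

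\begin{lemma}\label{lem.family}
Let a Polish group $G$ act continuously and isometrically on countably many complete separable metric spaces $X_k$, each having a quasi-invariant probability measure $\mu_k$ of full support. Assume that $g_n \to e$ whenever $g_n x \to x$ for all $k$ and all $x \in X_k$. Then $G$ is a nonsingular isometry group.
\end{lemma}

\begin{proof}
Truncate all metrics at $1$ and put distinct pieces of $X = \bigsqcup_k X_k$ at distance $1$. A convex combination of the $\mu_k$ with positive coefficients is quasi-invariant and has full support. By assumption, $G \to \Iso(X)$ is a topological embedding. Its image is Polish and therefore closed.
\end{proof}

\begin{proposition}\label{prop.permanence}
The class of nonsingular isometry groups contains all lcsc groups. It is stable under closed subgroups, countable products and quotients by closed normal subgroups.
\end{proposition}

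\begin{proof}
An lcsc group acts on itself, preserving a complete left invariant metric and the Haar measure. Stability under closed subgroups holds by definition. For products, apply Lemma \ref{lem.family} to the actions of the factors.

Let $G < \Iso(X)$ and $\mu$ be as in Definition \ref{def.nig}, and let $K \lhd G$ be closed. Let $X_n$ be the Hausdorff completion of $X^n$ for the pseudometric $\inf_{k \in K} d(kx,y)$. Then $G/K$ acts continuously and isometrically on $X_n$. The image of $\mu^n$ is quasi-invariant and has full support.

Assume that $g_j K$ converges pointwise to the identity on every $X_n$. Given $x \in X^n$ and $\eps > 0$, the coset $Kg_j$ meets $\{g \in G \mid d(gx,x) < \eps\}$ for all large $j$. These sets form a basis of neighborhoods of $e$ in $G$. So $g_j K \to e$ in $G/K$, and Lemma \ref{lem.family} applies.
\end{proof}

\section{Diffeomorphism groups, proof of Theorems \ref{thm.main}(i) and \ref{thm.nig}}\label{sec.diff}

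Let $\ell$ be a length function on a group $G$, so that $d(x,y) = \ell(x^{-1}y)$ is a left invariant pseudometric. We first construct measures that are almost invariant at a single scale $\eps$.

\begin{lemma}\label{lem.entropy}
Let $e \in B \subset G$, $m \in \N$ and $\eps,\delta > 0$. Assume that $B^m$ is covered by at most $\exp(m\delta^2/2)$ sets of diameter at most $\eps$. Then there is a finitely supported probability measure $\nu$ on $B^m$ with the following property. For every $g \in B$, there are random variables $x,x'$, both of law $\nu$, such that $d(gx,x') \leq \eps$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Call two finitely supported probability measures \emph{close} if they have a coupling under which the distance is at most $\eps$ with probability at least $1-\delta$. This relation is invariant under left translation.

Partition $B^m$ into at most $\exp(m\delta^2/2)$ cells of diameter at most $\eps$. For a probability measure $\nu$ on $B^m$, let $S(\nu) \in [0,m\delta^2/2]$ be the Shannon entropy of the induced distribution on the cells. If $\nu$ and $\nu'$ are not close, their induced distributions have total variation distance larger than $\delta$. Pinsker's inequality then gives
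\begin{equation}\label{eq.concave}
S\Bigl(\frac{\nu+\nu'}{2}\Bigr) > \frac{S(\nu)+S(\nu')}{2} + \frac{\delta^2}{2} \; .
\end{equation}
Suppose that the lemma fails. Starting from the Dirac measure $\nu_0$ at $e$, we can choose $g_1,\ldots,g_m \in B$ and $\nu_j = (\nu_{j-1} + g_j \nu_{j-1})/2$ such that $g_j\nu_{j-1}$ is not close to $\nu_{j-1}$. Note that $\nu_j$ is supported on $B^j$. By \eqref{eq.concave} and induction on $j \geq 1$, we get $S(h\nu_j) > j\delta^2/2$ for all $h \in B^{m-j}$. For $j=m$, this is a contradiction.
\end{proof}

We now correct the error made at each scale by a measure at the next scale, as in a Nash--Moser iteration.

\begin{lemma}\label{lem.iteration}
Let $G$ be a topological group, $\ell$ a continuous length function and $X$ the Hausdorff completion of $(G,d)$. Let $B_n$ be symmetric neighborhoods of $e$, let $m_n \in \N$, and let $\eps_n,\delta_n > 0$ satisfy $\eps_n \to 0$ and $\sum_n \delta_n < \infty$. Assume that
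\begin{enumerate}[label=(\alph*)]
\item $\{g \in B_n^{2m_n+1} \mid \ell(g) \leq \eps_n\} \subset B_{n+1}$;
\item $B_n^{m_n}$ is covered by at most $\exp(m_n\delta_n^2/2)$ sets of diameter at most $\eps_n$;
\item $\kappa := \sum_n m_n \sup_{g \in B_n} \ell(g) < \infty$.
\end{enumerate}
Then there is a Borel probability measure $\mu$ on the closed ball of radius $\kappa$ around $e$ in $X$ such that $\TV(g\mu,\mu) \to 0$ when $g \to e$ in $G$.
\end{lemma}

\begin{proof}
By (b), Lemma \ref{lem.entropy} gives measures $\nu_k$ on $B_k^{m_k}$. Let $x_k$ be independent random variables of law $\nu_k$. By (c), the products $x_n x_{n+1} \cdots x_k$ converge in $X$ as $k \to \infty$. Denote by $\mu_n$ the law of the limit and put $\mu = \mu_1$. We claim that
\begin{equation}\label{eq.tail}
\TV(g\mu_n,\mu_n) \leq \sum_{k \geq n} \delta_k \quad\text{for all $g \in B_n$.}
\end{equation}
Put $u_n = g$ and define $x_k$, $x_k'$ and $u_{k+1}$ recursively for $k \geq n$. Conditionally on the previous choices, if $u_k \in B_k$, let $(x_k,x_k')$ be distributed as in Lemma \ref{lem.entropy} for the element $u_k$. Otherwise, take $x_k = x_k'$ of law $\nu_k$. Put $u_{k+1} = (x_k')^{-1} u_k x_k$.

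The conditional law of $x_k$ is always $\nu_k$, so the $x_k$ are independent. The same holds for the $x_k'$. By (a), with probability at least $1 - \sum_{k \geq n} \delta_k$, we have $\ell(u_{k+1}) \leq \eps_k$ and $u_{k+1} \in B_{k+1}$ for all $k \geq n$. Since
$$g \, x_n \cdots x_k = x_n' \cdots x_k' \, u_{k+1} \; ,$$
on this event $g$ maps $\lim_k x_n \cdots x_k$ to $\lim_k x_n' \cdots x_k'$. This proves \eqref{eq.tail}.

For each $n$, the measure $\mu$ is a convex combination of finitely many translates $h\mu_n$. When $g$ is close enough to $e$, all the corresponding elements $h^{-1}gh$ lie in $B_n$. Then $\TV(g\mu,\mu) \leq \sum_{k \geq n}\delta_k$ by \eqref{eq.tail}.
\end{proof}

Fix $p \geq 1$. Let $\cD$ be the group of diffeomorphisms of $\R^p$ that are the identity outside the unit ball, with the $C^\infty$ topology. We use the length function $\ell(g) = \|g-\id\|_\infty$, for which $d(g,h) = \|g^{-1}-h^{-1}\|_\infty$.

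\begin{lemma}\label{lem.estimates}
The pair $(\cD,\ell)$ satisfies the assumptions of Lemma \ref{lem.iteration} with $\kappa < 1/4$.
\end{lemma}

\begin{proof}
Put $r = 4p+11$ and $|u|_r = \max_{0 \leq j \leq r} \|D^j u\|_\infty$. There is a constant $C \geq 1$, depending only on $p$, such that the following holds for smooth, compactly supported maps $u : \R^p \to \R^p$.
\begin{enumerate}[label=(\arabic*)]
\item If $|h-\id|_r \leq 1$, then $|u \circ h|_r \leq C |u|_r$. This is the chain rule.
\item For $0 \leq j \leq r$, we have $\|D^j u\|_\infty \leq C \|u\|_\infty^{1-j/r} \, |u|_r^{j/r}$. This is the Landau--Kolmogorov inequality.
\item For $0 < \eps \leq R$, the maps $u$ supported in the unit ball with $|u|_r \leq R$ are covered by at most $\exp(C (R/\eps)^{p/r})$ sets of $\|\cdot\|_\infty$-diameter at most $\eps$. This is the entropy estimate of \cite{KT59}.
\end{enumerate}
For $a,\rho \in (0,1]$, define the symmetric neighborhood
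$$B(a,\rho) = \bigl\{g \in \cD \bigm| \|D^j(g^{\pm 1}-\id)\|_\infty \leq a\rho^{1-j} \text{ for } 0 \leq j \leq r\bigr\} \; .$$
Writing $g_\rho(x) = \rho^{-1}g(\rho x)$, the condition says that $|g_\rho^{\pm 1}-\id|_r \leq a$. The map $g \mapsto g_\rho$ is a homomorphism and $gh - \id = (g-\id) \circ h + (h-\id)$. So by (1) and induction,
\begin{equation}\label{eq.products}
B(a,\rho)^k \subset B(Cka,\rho) \quad\text{whenever $Cka \leq 1$.}
\end{equation}
Let $\rho_1^{-1} \geq 3C$ be an integer and $\rho_{n+1} = \rho_n^2$. Put
$$B_n = B(\rho_n^{2p+4},\rho_n) \; , \quad m_n = \rho_n^{-2p-3} \; , \quad \eps_n = \rho_n^r \; , \quad \delta_n = \rho_n \; .$$
Fix $n$ and write $\rho = \rho_n$. By \eqref{eq.products}, every $g \in B_n^{2m_n+1}$ lies in $B(1,\rho)$, so that $|g^{\pm 1}-\id|_r \leq \rho^{-r}$. If moreover $\ell(g) \leq \rho^r$, then (2) gives
$$\|D^j(g^{\pm 1}-\id)\|_\infty \leq C\rho^{r-2j} \leq \rho^{4p+10-2j} = \rho_{n+1}^{2p+4} \, \rho_{n+1}^{1-j} \; .$$
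This proves (a). Applying (3) to the maps $g^{-1}-\id$, we cover $B_n^{m_n}$ by at most $\exp(C\rho^{-2p})$ sets of diameter at most $\eps_n$. Since $C\rho^{-2p} \leq \rho^{-2p-1}/2 = m_n\delta_n^2/2$, we get (b). Finally, $\kappa \leq \sum_n \rho_n^2 < 1/4$.
\end{proof}

For a manifold $W$, the group $\Diff(W)$ acts continuously and isometrically on $C_0(W)$ by $g \cdot f = f \circ g^{-1}$.

\begin{lemma}\label{lem.orbit}
Let $f \in C_0(W)$ be supported in the ball of radius $1/4$ of a chart $\R^p \cong O \subset W$. The closure $X_f$ of the $\Diff(W)$-orbit of $f$ admits a quasi-invariant probability measure of full support.
\end{lemma}

\begin{proof}
If $p=0$, then $X_f$ is countable and there is nothing to prove. Otherwise, view $\cD < \Diff(W)$ and take $X$ and $\mu$ as given by Lemmas \ref{lem.iteration} and \ref{lem.estimates}. The map $h \mapsto h \cdot f$ is uniformly continuous for $d$, so it extends to a continuous $\cD$-equivariant map $X \to X_f$. Let $\mu_f$ be the image of $\mu$. Since $\kappa < 1/4$, the measure $\mu_f$ is concentrated on functions supported in the closed ball $O_{1/2}$ of radius $1/2$.

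Choose a smooth function $\varphi$ with compact support in the open unit ball and $\varphi = 1$ on $O_{1/2}$. For $g \in \Diff(W)$ close to the identity, $g' = \id + \varphi \cdot (g-\id)$ is a well defined element of $\cD$, and $g' \to \id$ when $g \to \id$. Since $g$ and $g'$ agree on $O_{1/2}$, we have $g\mu_f = g'\mu_f$. So $g \mapsto g\mu_f$ is $\TV$-continuous at the identity, and hence on all of $\Diff(W)$.

Take a dense sequence $(g_k)_{k \geq 1}$ in $\Diff(W)$ and put $\nu = \sum_k 2^{-k} g_k\mu_f$. By continuity, a Borel set is $\nu$-null if and only if it is $g\mu_f$-null for every $g$. So $\nu$ is quasi-invariant. Its support is closed and invariant. Since the action is isometric, every orbit in $X_f$ is dense, so that the support equals $X_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.nig}]
By Propositions \ref{prop.isometries} and \ref{prop.permanence}, it only remains to treat $\Diff(V)$. Let $W_k$ be the $k$-fold iterated tangent bundle of $V$. Differentiation gives continuous homomorphisms $\Diff(V) \to \Diff(W_k)$. Using a partition of unity, choose for every $k$ countably many functions $f$ as in Lemma \ref{lem.orbit} that span a dense subspace of $C_0(W_k)$.

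Suppose that $g_n \cdot f \to f$ for all these $f$. The same then holds for all $f \in C_0(W_k)$, so that $g_n \to \id$ locally uniformly on every $W_k$. This means that $g_n \to \id$ in $\Diff(V)$. We conclude by applying Lemma \ref{lem.family} to the spaces $X_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(i)]
By Theorem \ref{thm.nig}, these groups are centralizer groups. They are realizable by \cite[Theorem E]{Dep10}, or by Proposition \ref{prop.realization} below with $P = \C 1$.
\end{proof}

\begin{remark}\label{rem.examples}
For a Lie group $K$, the group $C^\infty(V,K)$ is closed in $\Diff(V \times K)$. Every nuclear Fr\'echet space is a closed subspace of $C^\infty(\N \times \T,\R)$ by \cite{KK66}. So these are nonsingular isometry groups.

The same is true for the isometry group of a locally compact Polish metric space. By \cite{GK03}, such a group is closed in a product $\prod_n (K_n^\N \rtimes S_\infty)$ with $K_n$ lcsc, and we may let the $n$-th factor act on $\N \times K_n$.
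\end{remark}

\section{Centralizers modulo inner automorphisms}\label{sec.afp}

The following realization result allows us to make a prescribed abelian group of automorphisms inner.

\begin{proposition}\label{prop.realization}
Let $(N,\tau)$ be a tracial von Neumann algebra, $P \subset N$ an abelian von Neumann subalgebra and $\Lambda < \Aut(N,\tau)$ a group fixing $P$ pointwise. Assume that
\begin{equation}\label{eq.gap}
\|p_n - \tau(p_n)1\|_2 \to 0 \quad\text{for every bounded sequence $p_n \in P$ that is asymptotically central in $N$.}
\end{equation}
Put $\cG = \{\al \in \Aut(N,\tau)^\Lambda \mid \al|_P = \id\}$. There are a full II$_1$ factor $M$ and a continuous surjective homomorphism $\cG \to \Out M$ with kernel $\{\Ad w \mid w \in \cU(P)\}$.
\end{proposition}

The factor $M$ is the crossed product of a coinduced action, as in \cite{NV26}, but we use free products over $P$ instead of tensor products. We first choose the acting group. The separability argument in the next proof is that of Ozawa \cite{Oza02}.

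\begin{lemma}\label{lem.group}
Let $M_2$ be a tracial von Neumann algebra. There is an ICC group $\Gamma$ with property (T) and with a malnormal subgroup $H \cong \F_\infty$, such that $L(\Gamma)$ has trivial outer automorphism group, trivial fundamental group and no nonzero $*$-homomorphism to any $M_2^n$.
\end{lemma}

\begin{proof}
Let $R$ be the hyperfinite II$_1$ factor. The II$_1$ factor $M_3 = (M_2 * L(\F_2)) \ovt R$ is isomorphic with all its amplifications. We claim that there is an infinite ICC group $\Delta$ with property (T) such that $L(\Delta)$ does not embed in $M_3$.

Suppose not. There are uncountably many nonisomorphic ICC groups with property (T), for instance by \cite[Corollary 2.12]{CIOS23}. Each is a quotient of a finitely presented group with property (T) \cite[Theorem 6.7]{Sha00}. We thus find one group $\Delta_0$ with property (T), uncountably many distinct normal subgroups $K_i$, and homomorphisms $\pi_i : \Delta_0 \to \cU(M_3)$ with $\tau \circ \pi_i = 1_{K_i}$. By separability, there are $i \neq j$ such that $\pi_i$ and $\pi_j$ are as close as we wish on a finite Kazhdan set. Applying property (T) to the representation $\xi \mapsto \pi_i(g)\xi\pi_j(g)^*$ and the vector $1$, we get $\|\pi_i(g)-\pi_j(g)\|_2 < 1$ for all $g$. But this norm is $\sqrt 2$ when $g$ lies in exactly one of $K_i$ and $K_j$. This proves the claim.

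Take $q : \Gamma \to B$ as in Theorem \ref{thm.cios} for this $\Delta$. Since $\Delta < \Gamma$, it only remains to find $H$. By \cite[Theorem 2.24 and Proposition 4.33]{DGO11}, $B$ has a malnormal subgroup $\F_2 = \langle a,b \rangle$. The elements $a^{3^n}b^{-3^n}$, $n \geq 1$, generate a malnormal subgroup $F \cong \F_\infty$ of $\F_2$. Indeed, the Stallings graph of $F$ consists of an $a$-ray and a $b$-ray glued at the positions $0,3,9,27,\ldots$. The nonzero differences of these positions are distinct, so an interior syllable of a reduced path determines its position in the graph.

Since $F$ is free, there is a subgroup $H < \Gamma$ that $q$ maps isomorphically onto $F$. Assume that $h \in H \setminus \{e\}$ and $ghg^{-1} \in H$. Then $q(g) \in F$, so that $g \in Hc$ with $c \in \ker q$. The elements $chc^{-1}$ and $h$ of $H$ have the same image in $B$, so they are equal. The finite support of $c \in \bigoplus_b \Delta_b$ is then invariant under translation by $q(h)$, which has infinite order. So $c = e$ and $g \in H$.
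\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.realization}]
Adding the automorphisms $\Ad w$, $w \in \cU(P)$, to $\Lambda$ does not change $\cG$. We do so, and choose a homomorphism from $H = \F_\infty$ to $\Lambda$ with dense image and nontrivial kernel $\Sigma$. Put $M_2 = N \rtimes H$ and embed $H$ in a group $\Gamma$ as in Lemma \ref{lem.group}. Define
$$Q = L(\Gamma) \; , \quad M_1 = P \ovt Q \; , \quad M_0 = P \ovt L(H) \; , \quad M = M_1 *_{M_0} M_2 \; .$$

\smallskip\noindent
{\bf Step 1.} \emph{We have $Q' \cap M = P$ and $L(\Sigma)' \cap M = N$, and $M$ is a full II$_1$ factor.}

The algebras $u_g N u_g^*$, $gH \in \Gamma/H$, are free with amalgamation over $P$. They generate an algebra $\widetilde N$ with $M = \widetilde N \rtimes \Gamma$. By malnormality, the centralizer in $H$ of any $g \neq e$ is cyclic. Since $\Sigma$ is nonamenable, the $\Sigma$-conjugacy class of $g$ is infinite. Hence both relative commutants lie in $\widetilde N$.

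The space $L^2(\widetilde N) \ominus L^2(P)$ is an orthogonal sum of subspaces indexed by the nonempty words in $\Gamma/H$ with distinct consecutive letters, and $\Gamma$ permutes these subspaces. A vector fixed by a subgroup is supported on the words that have a finite orbit. For $\Gamma$, there are no such words. For $\Sigma$, which acts freely on $(\Gamma/H) \setminus \{H\}$, there is only the one letter word $H$. This gives the two relative commutants.

Let $x_n$ be a bounded central sequence in $M$. By property (T), $\|x_n - E_P(x_n)\|_2 \to 0$. By \eqref{eq.gap}, $\|x_n - \tau(x_n)1\|_2 \to 0$. So $M$ is a II$_1$ factor without property Gamma, that is, a full II$_1$ factor.

\smallskip\noindent
{\bf Step 2.} \emph{Let $\theta \in \Aut M$ and let $f \in \theta(P)$ be a nonzero projection. There is a nonzero partial isometry $v \in M_{1,n}(M)$ such that $vv^* \in \theta(P)f$ and $v^*\theta(M_1)v \subset M_1^n$.}

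Apply Theorem \ref{thm.ipp}(i) to $x \mapsto \theta(x)f$ to get $\psi$ and $v$. Then $vv^* \leq f$ and $vv^* \in \theta(Q)' \cap M = \theta(P)$. The elements of $v^*\theta(P)v$ commute with $\psi(Q)$, so they belong to $M_1^n$ by Theorem \ref{thm.ipp}(ii). Since $v^*\theta(px)v = v^*\theta(p)v \, \psi(x)$ for $p \in P$ and $x \in Q$, the step is proved.

For any $v$ as in Step 2, the projection $vv^*$ is central in $\theta(M_1)$. So $\Psi(x) = v^*\theta(x)v$ defines a $*$-homomorphism $\Psi : M_1 \to M_1^n$, with $\theta(x)v = v\Psi(x)$.

\smallskip\noindent
{\bf Step 3.} \emph{We may choose $v$ such that $\Psi(M_1) = eM_1^ne$, where $e = v^*v$.}

Let $1 \ot z_0$, with $z_0 \in P$, be the central support of $v^*v$ in $M_1^n$. Apply Step 2 to $\theta^{-1}$ and $\theta^{-1}(z_0)$, and then apply $\theta$ to the result. We get a partial isometry $w \in M_{1,k}(M)$ with
$$0 \neq z := ww^* \in Pz_0 \quad\text{and}\quad w^*M_1w \subset \theta(M_1)^k \; .$$
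The element $v(1 \ot z)$ is a nonzero partial isometry that intertwines $\theta|_Q$ and $\Psi|_Q$, so it again satisfies Step 2. We replace $v$ by it, and $\Psi$ accordingly.

Put $w_n = 1_n \ot w$ and $y = vw_n$. Then $x \mapsto w_n^*\Psi(x)w_n$ is a $*$-homomorphism from $Q$ to $\theta(M_1)^{nk}$, and $\theta(x)y = y \, w_n^*\Psi(x)w_n$. By Theorem \ref{thm.ipp}(ii), applied to $\theta^{-1}(y)$, the entries of $y$ lie in $\theta(M_1)$. Therefore
$$vM_1^nv^* = y \, (w_n^*M_1^nw_n) \, y^* \subset \theta(M_1) \; ,$$
which proves the step.

\smallskip\noindent
{\bf Step 4.} \emph{For every $\theta \in \Aut M$, the space $\cI = \{u \in M \mid \theta(x)u = ux \text{ for all } x \in Q\}$ contains a unitary.}

Take $f$ and $v$ as in Steps 2 and 3. Then $\Psi$ is an isomorphism of $P\theta^{-1}(vv^*) \ovt Q$ onto $eM_1^ne$. Write $P = L^\infty(S)$ and $M_1^n = L^\infty(S,Q^n)$. By the uniqueness of the central decomposition, $\Psi|_Q$ is given by a measurable field of isomorphisms $\Psi_s : Q \to e_sQ^ne_s$ over the set where $e_s \neq 0$.

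Since $Q$ has trivial fundamental group and trivial outer automorphism group, $\Psi_s(x) = b_s x b_s^*$ for some $b_s \in M_{n,1}(Q)$ with $b_s^*b_s = 1$. Choosing $b_s$ measurably, we get $b \in M_{n,1}(M_1)$ with $bb^* = e$ and $\Psi(x)b = bx$ for $x \in Q$. So $vb$ is a nonzero element of $f\cI$.

As $f$ was arbitrary, the left support of $\cI$ is $1$. Applying this to $\theta^{-1}$, whose space of intertwiners is $\theta^{-1}(\cI^*)$, shows that the right support of $\cI$ is $1$ as well. In the von Neumann algebra
$$\{\theta(x) \oplus x \mid x \in Q\}' \cap M^2 = \begin{pmatrix} \theta(P) & \cI \\ \cI^* & P \end{pmatrix} \; ,$$
the two diagonal projections are thus abelian with central support $1$. They are therefore equivalent, which means that $\cI$ contains a unitary.

\smallskip\noindent
{\bf End of the proof.} Every $\al \in \cG$ extends to an automorphism of $M_2$ that is the identity on $M_0$, and then to an automorphism $\widetilde\al$ of $M$ that is the identity on $M_1$. The homomorphism $\al \mapsto \widetilde\al$ is continuous. If $\widetilde\al = \Ad w$, then $w \in Q' \cap M = P$. Conversely, if $\al = \Ad w$ with $w \in \cU(P)$, then $\widetilde\al = \Ad w$.

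To prove surjectivity, take $\theta \in \Aut M$. By Step 4, we may assume that $\theta|_Q = \id$. By Step 1, $\theta(P) = P$ and $\theta(N) = N$. Since $\theta(u_h) = u_h$ for $h \in H$, the restriction $\al = \theta|_N$ commutes with $\Lambda$. In particular, $\al$ commutes with $\Ad w$ for all $w \in \cU(P)$. So $\al(w)w^* \in P$ is central in $N$, and hence a scalar by \eqref{eq.gap}. When the spectrum of $w$ is $\{1,i\}$, this scalar must be $1$. So $\al$ fixes all projections of $P$. We conclude that $\al \in \cG$ and $\theta = \widetilde\al$.
\end{proof}

\begin{remark}\label{rem.H1}
Let $\mathcal R$ be a II$_1$ equivalence relation on $(X,\mu)$. Take $N = L(\mathcal R)$, $P = L^\infty(X)$ and $\Lambda = \{\id\}$. Then \eqref{eq.gap} is strong ergodicity, and $\cG$ is the group of $\T$-valued $1$-cocycles on $\mathcal R$. Proposition \ref{prop.realization} gives $\Out M \cong H^1(\mathcal R,\T)$.
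\end{remark}

\section{Von Neumann algebras, proof of Theorem \ref{thm.main}(ii) and Corollary \ref{cor.exotic}}\label{sec.autN}

We first reduce to tracial algebras. The proof is a noncommutative version of that of \cite[Theorem C]{Vae24}. The continuous core replaces the Maharam extension, and the free Poisson construction of \cite{GSS92} replaces the Poisson suspension.

\begin{lemma}\label{lem.tracial}
For every von Neumann algebra $N$ and every $\Lambda < \Aut N$, there are a tracial von Neumann algebra $(A,\tau)$ and a subgroup $\Lambda_0 < \Aut(A,\tau)$ with $(\Aut N)^\Lambda \cong \Aut(A,\tau)^{\Lambda_0}$.
\end{lemma}

\begin{proof}
Let $c(N)$ be the continuous core, with its canonical trace and its trace scaling action $(\theta_s)_{s \in \R}$, whose fixed point algebra is $N$. Every $\al \in \Aut N$ has a unique trace preserving extension $c(\al)$ that commutes with all $\theta_s$ (see \cite{HS90}). Put $D = c(N) \ovt L^\infty(\R,\gamma)$, with the product trace $\Tr$. Let $\lambda_s$ be the translation of $L^\infty(\R,\gamma)$ for which $\theta_s \ot \lambda_s$ preserves $\Tr$. Let $\Lambda_1 < \Aut(D,\Tr)$ be generated by $c(\Lambda) \ot \id$, the $\theta_s \ot \lambda_s$ and $\id \ot \Autmp(\R,\gamma)$.

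Let $\be \in \Aut(D,\Tr)$ commute with $\Lambda_1$. It preserves $c(N) \ot 1$, the fixed point algebra of $\id \ot \Autmp(\R,\gamma)$. For a Borel set $E \subset \R$, the projection $z = 1 \ot 1_{\R \setminus E}$ is the largest central projection such that all elements of $\Autmp(\R,\gamma)$ supported on $E$ act trivially on $Dz$. So $\be(z) = z$. It follows that $\be = \be_0 \ot \id$, where $\be_0$ preserves the trace and commutes with $c(\Lambda)$ and all $\theta_s$. Hence
\begin{equation}\label{eq.core}
\Aut(D,\Tr)^{\Lambda_1} = \{c(\al) \ot \id \mid \al \in (\Aut N)^\Lambda\} \; .
\end{equation}

Write $\cH = L^2(D,\Tr)$ and $\fn = D \cap \cH$. On the full Fock space $\C\xi_0 \oplus \bigoplus_{n \geq 1}\cH^{\ot n}$, define for $x \in \fn$ the bounded operator $L_x$ by $L_x\xi_0 = x$ and
$$L_x(\xi \ot \zeta) = x \ot \xi \ot \zeta + x\xi \ot \zeta + \Tr(x\xi)\,\zeta \qquad (\xi \in \cH, \; \zeta \in \cH^{\ot n}, \; n \geq 0).$$
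Define $R_x$ in the same way, acting from the right on the last tensor factor. A direct computation gives $L_x^* = L_{x^*}$, $R_x^* = R_{x^*}$ and $L_xR_y = R_yL_x$. The vector $\xi_0$ is cyclic for both families, and $L_x\xi_0 = R_x\xi_0$. So $\xi_0$ defines a faithful tracial state $\tau$ on $A = \{L_x \mid x \in \fn\}''$, and the Fock space is $L^2(A)$.

Every $\be \in \Aut(D,\Tr)$ induces $\widehat\be \in \Aut(A,\tau)$ with $\widehat\be(L_x) = L_{\be(x)}$ and $U_{\widehat\be} = \bigoplus_n U_\be^{\ot n}$. Put $\Lambda_0 = \widehat{\Lambda_1}$ and let $\psi \in \Aut(A,\tau)^{\Lambda_0}$. By Lemma \ref{lem.vaes}(i), $U_\psi$ commutes with $\bigoplus_n 2^{-n}\,\id$, and hence with the orthogonal projection $e_1$ onto $\cH$.

If $a \in A$ and $\xi = a\xi_0 \in \cH$, then $\xi y = e_1R_y\xi = e_1ay$ for all $y \in \fn$. So $\|\xi y\|_2 \leq \|a\|\,\|y\|_2$, which means that $\xi \in \fn$ and $a = L_\xi$. The unitary $U = U_\psi|_\cH$ therefore maps $\fn$ onto $\fn$ and satisfies $\psi(L_x) = L_{Ux}$. It preserves adjoints. It also preserves products, because $xy = e_1L_xL_y\xi_0$. So $U$ is an automorphism of the Hilbert algebra $\fn$, and $\be = \Ad U$ belongs to $\Aut(D,\Tr)$. Then $\psi = \widehat\be$, and $\be$ commutes with $\Lambda_1$.

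By \eqref{eq.core}, the map $\psi \mapsto (\Ad U)|_{N \ot 1}$ is a continuous bijective homomorphism from $\Aut(A,\tau)^{\Lambda_0}$ onto $(\Aut N)^\Lambda$.
\end{proof}

Now fix a tracial von Neumann algebra $(A,\tau)$, a centralizer $G = \Aut(A,\tau)^{\Lambda_0}$ and a discrete central subgroup $Z < G$. Note that $Z$ is countable. Let it act diagonally on the infinite tensor power of $A$, and put
$$N = A^{\ot\N} \rtimes Z \quad\text{and}\quad P = L(Z) \; .$$
Denote by $\pi_j : A \to N$ the $j$-th tensor factor. The finitary permutations of $\N$ and the diagonal action of $\Lambda_0$ commute with $Z$. So they extend to automorphisms of $N$ that fix $P$ pointwise. Let $\Lambda$ be the group they generate, and define $\cG$ as in Proposition \ref{prop.realization}. Since $Z$ is central, the diagonal action of $G$ similarly gives a continuous homomorphism $\sigma : G \to \cG$.

\begin{lemma}\label{lem.crossed}
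For every $\al \in \cG$, there are $w \in \cU(P)$ and $g \in G$ such that $\Ad w \circ \al = \sigma_g$.
\end{lemma}

\begin{proof}
The algebra $\pi_j(A) \rtimes Z$ is the fixed point algebra of the permutations that fix $j$. So $\al$ preserves each of these algebras, and it acts on all of them by the same automorphism $\al_0$ of $A \rtimes Z$. Write $\cH = L^2(A)$ and define the unitaries
$$J,J' : \cH \ot L^2(P) \to L^2(A \rtimes Z) : \quad J(a \ot p) = ap \; , \quad J'(a \ot p) = pa \; .$$
Put $Y = J^*U_{\al_0}J'$. Since $\al_0$ fixes $P$, we have $JY(a \ot p) = p\,\al_0(a)$.

Consider the isometry $J_2 : \cH \ot \cH \ot L^2(P) \to L^2(N)$ given by $J_2(a \ot b \ot p) = \pi_1(a)\pi_2(b)p$. In leg numbering notation,
$$J_2Y_{23}(a \ot b \ot p) = \pi_1(a)\,p\,\al(\pi_2(b)) \quad\text{and}\quad J_2Y_{13}(a \ot b \ot p) = \pi_2(b)\,p\,\al(\pi_1(a)) \; .$$
By linearity and continuity, we may replace $a \ot p$ by $Y(a \ot p)$ in the first formula, and $b \ot p$ by $Y(b \ot p)$ in the second. This gives
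\begin{align*}
J_2Y_{23}Y_{13}(a \ot b \ot p) &= p\,\al(\pi_1(a))\,\al(\pi_2(b)) \; ,\\
J_2Y_{13}Y_{23}(a \ot b \ot p) &= p\,\al(\pi_2(b))\,\al(\pi_1(a)) \; .
\end{align*}
The right hand sides are equal. So $Y_{13}$ commutes with the unitary $Y_{23}$, and hence with its adjoint. The slices $(\omega \ot \id)(Y)$, $\omega \in B(\cH)_*$, thus generate an abelian von Neumann algebra $\cA \subset B(L^2(P))$. Writing $\cA = L^\infty(S)$, we view $Y \in B(\cH) \ovt \cA$ as a measurable map $S \to \cU(\cH)$.

For $z \in Z$, left multiplication by $u_z$ commutes with $U_{\al_0}$. It corresponds to $1 \ot u_z$ under $J'$ and to $U_z \ot u_z$ under $J$. Therefore
\begin{equation}\label{eq.covariance}
(1 \ot u_z^*)\,Y\,(1 \ot u_z) = (U_z \ot 1)\,Y \; .
\end{equation}
In particular, $u_z$ normalizes $\cA$. Since $\{U_z \mid z \in Z\}$ is a discrete subgroup of the Polish group $\cU(\cH)$, there is a Borel set $E$ with $\cU(\cH) = \bigsqcup_z U_zE$. Let $f \in \cA$ be the indicator function of $Y^{-1}(E)$. By \eqref{eq.covariance}, $u_z^*fu_z$ is the indicator function of $Y^{-1}(U_z^{-1}E)$. So $\sum_z u_z^*fu_z = 1$.

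Computing the trace of $f$ in the orthonormal basis $(u_z)$ of $L^2(P)$, we find that $f$ has rank one. Let $w \in L^2(P)$ be a unit vector in its range. Then $u_zw \perp w$ for $z \neq e$, so $|w|^2$ has the same Fourier coefficients as $1$. Thus $w \in \cU(P)$.

Since $Y$ commutes with $1 \ot f$, we have $Y(\cH \ot w) = \cH \ot w$. This says that $w\,\al_0(A)$ is dense in $L^2(A)\,w$, so that $w\,\al_0(A)\,w^* = A$. Let $g$ be the restriction of $\Ad w \circ \al_0$ to $A$. The automorphism $\Ad w \circ \al \in \cG$ acts as $g$ on every $\pi_j(A)$. So $g$ commutes with $\Lambda_0$ and $\Ad w \circ \al = \sigma_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(ii)]
By Lemma \ref{lem.tracial}, it suffices to realize $G/Z$ in the notation above. Since $Z$ is discrete, there are $a_1,\ldots,a_k \in A$ with $\sum_i \|z(a_i)-a_i\|_2^2 \geq 1$ for all $z \in Z \setminus \{e\}$. For $p = \sum_z c_zu_z \in P$, we get
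$$\sum_i \|[p,\pi_1(a_i)]\|_2^2 = \sum_z |c_z|^2 \sum_i \|z(a_i)-a_i\|_2^2 \geq \|p-\tau(p)1\|_2^2 \; .$$
So \eqref{eq.gap} holds, and Proposition \ref{prop.realization} provides a full II$_1$ factor $M$. By Lemma \ref{lem.crossed}, the continuous homomorphism $G \to \cG \to \Out M$ is surjective.

Its kernel contains $Z$, because $\sigma_z = \Ad u_z$. Conversely, assume that $\sigma_g = \Ad w$ with $w = \sum_z c_zu_z \in \cU(P)$. Comparing Fourier coefficients in $w\,\pi_1(a) = \pi_1(g(a))\,w$, we find that $g = z$ for any $z$ with $c_z \neq 0$. So the kernel equals $Z$ and $\Out M \cong G/Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.exotic}]
Let $G = \R^\N$ act on itself by translation, with a complete invariant metric, and let $\mu$ be the standard Gaussian product measure. By the Cameron--Martin theorem, $G_\mu = \ell^2$. The topology given by Proposition \ref{prop.isometries} and the norm topology are Polish group topologies on $\ell^2$ that both refine the product topology. By the closed graph theorem, they coincide. So $\ell^2$ is a centralizer group.

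A nonsingular transformation that commutes with an ergodic probability measure preserving action preserves the measure. Hence $\ell^2$ is of the form $(\Aut N)^\Lambda$ with $N$ abelian, and Theorem \ref{thm.main}(ii) shows that $\ell^2/Z$ is realizable. Finally, Banaszczyk \cite{Ban83} constructed a discrete subgroup $Z < \ell^2$ such that every continuous unitary representation of $\ell^2/Z$ is trivial.
\end{proof}

\begin{thebibliography}{CIOS23}\setlength{\itemsep}{-0.5mm}\small

\bibitem[Ban83]{Ban83} W. Banaszczyk, On the existence of exotic Banach--Lie groups. {\it Math. Ann.} {\bf 264} (1983), 485--493.

\bibitem[CDD22]{CDD22} I. Chifan, M. Davis and D. Drimbe, Rigidity for von Neumann algebras of graph product groups. I. Structure of automorphisms. arXiv:2209.12996.

\bibitem[CIOS21]{CIOS21} I. Chifan, A. Ioana, D. Osin and B. Sun, Wreath-like products of groups and their von Neumann algebras I: W$^*$-superrigidity. {\it Ann. of Math.} {\bf 198} (2023), 1261--1303. arXiv:2111.04708.

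\bibitem[CIOS23]{CIOS23} I. Chifan, A. Ioana, D. Osin and B. Sun, Wreath-like products of groups and their von Neumann algebras II: Outer automorphisms. arXiv:2304.07457.

\bibitem[Dep10]{Dep10} S. Deprez, Explicit examples of equivalence relations and II$_1$ factors with prescribed fundamental group and outer automorphism group. {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 6837--6876.

\bibitem[DGO11]{DGO11} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. {\it Mem. Amer. Math. Soc.} {\bf 245} (2017), no.\ 1156.

\bibitem[FV07]{FV07} S. Falgui\`eres and S. Vaes, Every compact group arises as the outer automorphism group of a II$_1$ factor. {\it J. Funct. Anal.} {\bf 254} (2008), 2317--2328.

\bibitem[GK03]{GK03} S. Gao and A.S. Kechris, On the classification of Polish metric spaces up to isometry. {\it Mem. Amer. Math. Soc.} {\bf 161} (2003), no.\ 766.

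\bibitem[Gro99]{Gro99} M. Gromov, {\it Metric structures for Riemannian and non-Riemannian spaces.} Birkh\"auser, Boston, 1999.

\bibitem[GSS92]{GSS92} P. Glockner, M. Sch\"urmann and R. Speicher, Realization of free white noises. {\it Arch. Math.} {\bf 58} (1992), 407--416.

\bibitem[HS90]{HS90} U. Haagerup and E. St{\o}rmer, Equivalence of normal states on von Neumann algebras and the flow of weights. {\it Adv. Math.} {\bf 83} (1990), 180--262.

\bibitem[IPP05]{IPP05} A. Ioana, J. Peterson and S. Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups. {\it Acta Math.} {\bf 200} (2008), 85--153.

\bibitem[KK66]{KK66} T. K\=omura and Y. K\=omura, \"Uber die Einbettung der nuklearen R\"aume in $(s)^A$. {\it Math. Ann.} {\bf 162} (1966), 284--288.

\bibitem[KT59]{KT59} A.N. Kolmogorov and V.M. Tikhomirov, $\eps$-entropy and $\eps$-capacity of sets in function spaces. {\it Uspekhi Mat. Nauk} {\bf 14} (1959), no.\ 2, 3--86.

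\bibitem[NV26]{NV26} S. Novac and S. Vaes, Outer automorphism groups of III$_1$ factors. arXiv:2612.03926.

\bibitem[Oza02]{Oza02} N. Ozawa, There is no separable universal II$_1$-factor. {\it Proc. Amer. Math. Soc.} {\bf 132} (2004), 487--490.

\bibitem[Pop03]{Pop03} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I. {\it Invent. Math.} {\bf 165} (2006), 369--408.

\bibitem[PV06]{PV06} S. Popa and S. Vaes, Strong rigidity of generalized Bernoulli actions and computations of their symmetry groups. {\it Adv. Math.} {\bf 217} (2008), 833--872.

\bibitem[PV09]{PV09} S. Popa and S. Vaes, Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity. {\it Invent. Math.} {\bf 182} (2010), 371--417.

\bibitem[PV21]{PV21} S. Popa and S. Vaes, W$^*$-rigidity paradigms for embeddings of II$_1$ factors. {\it Commun. Math. Phys.} {\bf 395} (2022), 907--961.

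\bibitem[Sha00]{Sha00} Y. Shalom, Rigidity of commensurators and irreducible lattices. {\it Invent. Math.} {\bf 141} (2000), 1--54.

\bibitem[Shv88]{Shv88} E.T. Shavgulidze, A measure that is quasi-invariant with respect to the action of a group of diffeomorphisms of a finite-dimensional manifold. {\it Dokl. Akad. Nauk SSSR} {\bf 303} (1988), 811--814.

\bibitem[Vae07]{Vae07} S. Vaes, Explicit computations of all finite index bimodules for a family of II$_1$ factors. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 41} (2008), 743--788.

\bibitem[Vae24]{Vae24} S. Vaes, Every locally compact group is the outer automorphism group of a II$_1$ factor. arXiv:2403.20299.

\end{thebibliography}
\end{document}
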